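\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exponential relaxation of two-dimensional compressible flows with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic Navier--Stokes equations on the two-dimensional torus with viscosity proportional to the density, a class containing the viscous shallow water system.
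We prove that every weak solution satisfying the energy inequality in differential form and the Bresch--Desjardins bounds converges exponentially to a constant state, at any rate smaller than that of the linearized system.
No smallness, symmetry, friction, capillarity or pointwise bound on the density is assumed.
The main step shows that regions of low density cannot retain kinetic energy. It rests on a local virial inequality, applied at a scale selected by the density.
\end{abstract}
\tableofcontents

\section{Introduction}

A viscous fluid left to itself is expected to come to rest, because internal friction consumes its kinetic energy.
In a thin layer of water, however, friction is proportional to the depth and disappears where the layer dries out.
Two patches of fluid separated by a dry region can then slide past each other without any dissipation, and it is no longer clear how fast the motion dies out.

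In this paper we answer this question for the system
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\p_t\rho+\dive(\rho u)=0,\\[2pt]
\p_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma=\dive\big(\rho\,\Sigma(\nabla u)\big),
\end{array}
\right.\qquad x\in\T,\ t>0.
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, $\gamma>1$, and
\[
\Sigma(M)=2\nu M^s+2\nu_aM^a,\qquad \nu>0,\quad\nu_a\ge0,
\]
where $M^s$ and $M^a$ are the symmetric and antisymmetric parts of $M$.
The case $\nu_a=0$ is the physical, symmetric stress, while $\nu_a=\nu$ gives the frequently used term $2\nu\dive(\rho\nabla u)$.
For $\gamma=2$ both are viscous shallow water models \cite{Gent,Lions}.

The existence theory for \eqref{NS} is built on the entropy of Bresch and Desjardins \cite{BD,BDL} and the estimate of Mellet and Vasseur \cite{MV}.
Global weak solutions for large data with vacuum were constructed by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX}; see also \cite{LV,BVY}.
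Much less is known about their long-time behavior.
For constant viscosities, weak solutions converge to equilibrium \cite{FP}, and exponential rates were obtained in \cite{FZZ,PS,SX}.
Those proofs use the Poincar\'e inequality for $u$, which is unavailable when the viscosity degenerates.
In the degenerate case exponential decay is known in one dimension \cite{LLX}, and convergence to equilibrium was recently established for large spherically symmetric or axisymmetric flows \cite{LL,HLM}.
Without symmetry, Bresch, Gisclon, Lacroix-Violet and Vasseur \cite{BGLV} proved exponential decay for Navier--Stokes--Korteweg systems with a drag term, which damps the kinetic energy directly.

For the non-symmetric term $\dive(\rho\nabla u)$, the preprint \cite{Liang} states that in dimensions two and three the density is eventually bounded above and away from zero, and deduces exponential decay.
The argument in \cite[Section 3.1]{Liang} passes from convergence in every $L^p$, $p<\infty$, to convergence in $L^\infty$ by exchanging the limits $t\to\infty$ and $p\to\infty$.
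Uniform boundedness does not justify this exchange, and we do not use that result.
For the symmetric stress we know of no decay rate for general large solutions.

Our goal is to prove exponential decay of the energy for both stresses, at any rate below the linearized one, without excluding vacuum.
The energy dissipation controls the velocity only where the density is not small.
The Bresch--Desjardins entropy shows that the remaining set is extremely small at most times, but a small set may still carry most of the kinetic energy, in the form of light and fast droplets.
We rule this out with the momentum equation.
Around each such droplet we find a scale at which the density has a detectable variation while very little momentum is present.
A virial inequality at that scale bounds the kinetic energy of the droplet, and the variations of the density count how many such inequalities have to be added.
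After that the problem can be linearized by compactness.

Several of the tools are classical: the multiplier of Morawetz \cite{Mor}, the frequency envelopes of Tao \cite{Tao}, slicing arguments of the kind used for functions with a small jump set \cite{CCF}, and the effective viscous flux of Lions \cite{Lions}.

Section~\ref{s:main} states the results.
Section~\ref{s:apriori} recalls the two entropies and derives some a priori estimates.
In Section~\ref{s:exist} we check that the solutions of \cite{LX} belong to our class.
Section~\ref{s:vac} bounds the kinetic energy near vacuum, and Section~\ref{s:long} proves the convergence.
The linearized system is treated in the Appendix.

\section{Conventions and main results}\label{s:main}

We write $\T=\mathbb R^2/\mathbb Z^2$, $\|\cdot\|_p$ for the norm of $L^p(\T)$, and $(\nabla u)_{ij}=\p_ju_i$.
Integrals without a domain are taken over $\T$.
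We set
\[
m=\rho u,\qquad \Lambda=\sqrt\rho\,u,\qquad D(t)=\|\nabla\rho^{\gamma/2}(t)\|_2^2 .
\]
As usual, the quantity $\sqrt\rho\,\nabla u$ is represented by a matrix field $G$. We put $S=G^s$.

\begin{defi}\label{def}
A measurable pair $(\rho,u)$ on $(0,\infty)\times\T$, with $\rho\ge0$ and $\rho\not\equiv0$, is a \emph{weak solution} of \eqref{NS} if there are a matrix field $G$ and a constant $C_0$ such that
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{t>0}\big(\|\Lambda\|_2^2+\|\sqrt\rho\|_{H^1}^2\big)+\int_0^\infty\big(\|G\|_2^2+D\big)\,dt\le C_0,
\end{equation}
and the following relations hold in the sense of distributions:
\begin{gather}
\nabla m=\sqrt\rho\,G+2\Lambda\otimes\nabla\sqrt\rho,\label{defG}\\
\p_t\rho+\dive m=0,\qquad
\p_tm+\dive(\Lambda\otimes\Lambda)+\nabla\rho^\gamma=\dive\big(\sqrt\rho\,\Sigma(G)\big),\label{weak}\\
\frac d{dt}\int\Big(\frac12|\Lambda|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\int\Sigma(G):G\le0.\label{EI}
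\end{gather}
\end{defi}

The first statement is essentially due to Li and Xin. We record it to show that the class is not restrictive.

\begin{theo}[existence of weak solutions]\label{T:ex}
Let $\nu_a=0$, $\rho_0\ge0$, $\rho_0\not\equiv0$, $\sqrt{\rho_0}\in H^1(\T)$, and $\rho_0|u_0|^q\in L^1(\T)$ for some $q>2$.
Then \eqref{NS} has a weak solution in the sense of Definition~\ref{def} with initial data $(\rho_0,\rho_0u_0)$.
\end{theo}

Mass and momentum are conserved.
The class of weak solutions is invariant under Galilean transformations.
It is also preserved by the scaling
\begin{equation}\label{scal}
\rho=c^{2/(\gamma-1)}\tilde\rho,\qquad u=c\tilde u,\qquad \tilde t=ct,
\end{equation}
which divides $\nu$ and $\nu_a$ by $c$.
Hence, outside Section~\ref{s:exist}, we assume without loss of generality that
\[
\int\rho=1,\qquad\int m=0 .
\]
The energy in \eqref{EI} then differs by a constant from
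\[
E(t)=\int\Big(\frac12|\Lambda|^2+\Pi(\rho)\Big),\qquad
\Pi(s)=\frac{s^\gamma-1-\gamma(s-1)}{\gamma-1}.
\]
We always use the non-increasing, right-continuous representative of $E$ on $[0,\infty)$. Finally, let
\[
\lambda_*=\min\Big\{4\pi^2\nu,\ \frac\gamma{2\nu}\Big\}.
\]

\begin{theo}[long-time behavior]\label{T:main}
Let $\gamma>1$, $\nu>0$, $\nu_a\ge0$, and let $(\rho,u)$ be any weak solution of \eqref{NS}.
\begin{enumerate}[(i)]
\item For every $\lambda<\lambda_*$ there is a constant $C$, depending on $\lambda$ and on the solution, such that
\[
E(t)\le Ce^{-2\lambda t}\qquad\text{for all }t\ge0.
\]
\item There are $C,\lambda_0>0$, depending only on $\nu,\nu_a,\gamma,C_0$, such that $E(t)\le Ce^{-\lambda_0t}$ for all $t\ge0$.
\end{enumerate}
\end{theo}

In particular $\|\sqrt\rho\,u\|_2+\|\sqrt\rho-1\|_2\le Ce^{-\lambda t}$ for a.e.\ $t$.
By interpolation with \eqref{bounds}, $\rho\to1$ exponentially in every $L^p$, $p<\infty$.

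\begin{rmk}
The number $\lambda_*$ is exactly the decay rate of the linearized system; see the Appendix.
If $\nu_a=0$ and $8\pi^2\nu^2\le\gamma$, it is attained by the exact solution $\rho=1$, $u=(e^{-4\pi^2\nu t}\sin2\pi x_2,0)$ of \eqref{NS}.
\end{rmk}

\begin{rmk}
We do not claim that vacuum disappears in finite time.
Our proof is two-dimensional, and it does not settle the corresponding problem on $\mathbb T^3$.
\end{rmk}

\section{The entropy structure and a priori estimates}\label{s:apriori}

We first recall where \eqref{bounds} comes from.
For smooth solutions and $\nu_a=0$, the energy balance is accompanied by the Bresch--Desjardins identity
\[
\frac d{dt}\int\Big(\frac\rho2|u+2\nu\nabla\log\rho|^2+\Pi(\rho)\Big)+2\nu\int\rho|(\nabla u)^a|^2+\frac{8\nu}\gamma D=0.
\]
Neither of the two entropies is bounded by its own dissipation.
The term $\int\rho|u|^2$ is not controlled by $\int\rho|\nabla u|^2$, and $\int|\nabla\sqrt\rho|^2$ is not controlled by $D$ near vacuum.
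We will use the second entropy only through \eqref{bounds}.

From now on $C$ and $c$ denote positive constants depending only on $\nu,\nu_a,\gamma,C_0$, on the fixed cut-off functions, and on the length $\ell$ introduced in Section~\ref{s:vac}.
Let $\eps=E(0)^{1/2}$.
By \eqref{bounds}, \eqref{EI} and the Sobolev embedding, $\eps\le C$ and, for a.e.\ $t$,
\begin{equation}\label{basic}
\|\Lambda(t)\|_2^2+\int\Pi(\rho(t))+\int_0^\infty\big(\|S\|_2^2+\|\Sigma(G)\|_2^2\big)\le C\eps^2,
\qquad \|\rho(t)\|_p\le C_p\quad(p<\infty).
\end{equation}

By \eqref{defG} and \eqref{weak}, $\rho$ belongs to $W^{1,1}_{loc}$ in space-time, and $m(t)\in W^{1,1}(\T)$ for a.e.\ $t$.
At such times we use representatives of $\rho$ and $m$ that are absolutely continuous on almost every line parallel to the axes.
The product and chain rules hold on these lines, and give $\nabla u=G/\sqrt\rho$ along segments where $\rho>0$.
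Consequently, if $\Phi$ is smooth and $\Phi'$ is supported in $[\frac12,2]$, then
\begin{equation}\label{chain}
\|\nabla\Phi(\rho)\|_2^2\le C\min\{D,1\},\qquad
\p_t\Phi(\rho)=-\Phi'(\rho)\sqrt\rho\,\tr S-u\cdot\nabla\Phi(\rho).
\end{equation}
If in addition $\Phi(0)=0$, then
\begin{equation}\label{chain2}
\p_t\Phi(\rho)=-\dive(\Phi(\rho)u)+\frac{\Phi(\rho)-\rho\Phi'(\rho)}{\sqrt\rho}\,\tr S .
\end{equation}

We fix three smooth monotone functions on $[0,\infty)$:
\begin{itemize}
\item $\chi$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$;
\item $g$, equal to $1$ on $[0,\frac34]$ and to $0$ on $[\frac78,\infty)$;
\item $b$, equal to $s-1$ near $s=1$, with $b'$ supported in $[\frac12,2]$.
\end{itemize}
Since $\Pi(s)\sim\frac\gamma2(s-1)^2$ near $1$ and $\Pi(s)\ge c(1+s^\gamma)$ away from $1$, we have
\begin{multline}\label{elem}
(\sqrt s-1)^2+(\chi(s)\sqrt s-1)^2+b(s)^2+|(s^\gamma-1)b(s)|\\
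+|s-1-b(s)|+|s^\gamma-1-\gamma b(s)|\le C\,\Pi(s).
\end{multline}

\begin{lem}\label{L:trud}
For every $a\in(0,1)$ there are $C_a,c_a>0$ such that, for a.e.\ $t$,
\[
|\{|\rho(t)-1|\ge a\}|\le C_ae^{-c_a/D(t)} .
\]
\end{lem}

\begin{proof}
It suffices to consider small $D$.
Let $w=\rho^{\gamma/2}$ and $\bar w=\int w$.
The Poincar\'e inequality and the constraint $\int w^{2/\gamma}=1$ force $\bar w\to1$ as $D\to0$.
Now apply Trudinger's inequality $\int\exp(c|w-\bar w|^2/D)\le C$ \cite{Tru}.
\end{proof}

We also need the Korn--Sobolev inequality \cite{Str,Tem}.
For a square $Q$ and $z\in W^{1,1}(Q;\mathbb R^2)$ there is an affine field $a_Q$ such that
\begin{equation}\label{korn}
\|z-a_Q\|_{L^2(Q)}\le C\|(\nabla z)^s\|_{L^1(Q)},
\end{equation}
with $C$ independent of $Q$.
On the torus the same inequality holds with $a_Q$ replaced by the mean of $z$.

\begin{lem}\label{L:z}
Let $z=\chi(\rho)m$. For a.e.\ $t$,
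\begin{gather}
\|\nabla z-G\|_1\le C\eps\big(\|G\|_2+\sqrt D\big),\label{z1}\\
\|m\|_2\le C\Big(\|S\|_2+\eps\big(\|G\|_2+\sqrt D\big)+\|\Lambda\|_{L^2(\{\rho\le3/4\})}\Big).\label{z2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{defG},
\[
\nabla z-G=(\chi(\rho)\sqrt\rho-1)G+2\big(\chi(\rho)+\rho\chi'(\rho)\big)\Lambda\otimes\nabla\sqrt\rho .
\]
We have $|\nabla\sqrt\rho|\le C|\nabla\rho^{\gamma/2}|$ where $\rho\ge\frac12$, so \eqref{z1} follows from \eqref{basic} and \eqref{elem}.
Next, $|\int z|\le\|m-z\|_2\le\|\Lambda\|_{L^2(\{\rho\le3/4\})}$, because $\int m=0$.
The periodic version of \eqref{korn} now gives \eqref{z2}.
\end{proof}

\section{Existence of weak solutions}\label{s:exist}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
By \eqref{scal} we may take $\nu=\frac12$, with arbitrary mass.
We use the construction in \cite[Theorem 1.1 and Section 2]{LX}, with viscosity exponent $1$.
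It provides global strong solutions $(\rho_\eta,u_\eta)$, with $\rho_\eta>0$, of a regularized system with viscosity coefficients
\[
h_\eta(\rho)=\rho+\eta^{1/3}\big(\rho^{7/8}+\rho^{\gamma+1/6}\big),\qquad g_\eta(\rho)=\rho h_\eta'(\rho)-h_\eta(\rho),
\]
where $\eta>0$ is small. The following facts are proved there.
\begin{enumerate}[(a)]
\item The bound \eqref{bounds} holds with $G_\eta=\sqrt{\rho_\eta}\,\nabla u_\eta$, uniformly in $\eta$ \cite[Lemmas 2.1 and 2.2]{LX}.
\item By the computation in the proof of \cite[Lemma 2.1]{LX},
\[
\frac d{dt}\int\Big(\frac{\rho_\eta|u_\eta|^2}2+\frac{\rho_\eta^\gamma}{\gamma-1}\Big)
+\int\Big(h_\eta|(\nabla u_\eta)^s|^2+(1+\sqrt\eta)\,g_\eta(\dive u_\eta)^2\Big)\le0 .
\]
\item Along a sequence $\eta\to0$, we have $\rho_\eta\to\rho$ in $L^\gamma((0,T)\times\T)$ and $\sqrt{\rho_\eta}\,u_\eta\to\sqrt\rho\,u$ in $L^2((0,T)\times\T)$.
The limit takes the initial data and solves \eqref{NS} in distributions, with $\rho\nabla u$ understood as $\nabla m-2\Lambda\otimes\nabla\sqrt\rho$.
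\end{enumerate}
A diagonal argument makes the sequence independent of $T$.
By (a) we may assume that $G_\eta\rightharpoonup G$ and $\nabla\sqrt{\rho_\eta}\rightharpoonup\nabla\sqrt\rho$ in $L^2_{loc}$, and \eqref{bounds} follows by lower semicontinuity.
Each product in \eqref{defG} has a strongly convergent factor.
Hence \eqref{defG} passes to the limit, and (c) gives \eqref{weak}.

Finally, $g_\eta\ge-\frac18(h_\eta-\rho_\eta)$ and $(\dive u_\eta)^2\le2|(\nabla u_\eta)^s|^2$.
The dissipation in (b) is therefore at least $\|G_\eta^s\|_2^2$.
The energies converge in $L^1_{loc}(0,\infty)$ by (c), and we obtain \eqref{EI}.
\end{proof}

\section{The kinetic energy near vacuum}\label{s:vac}

Fix $\ell\ge1$ and let $I=(0,\ell)$. Assume that $\eps>0$ and set $\Lg=\log(2+1/\eps)$.

\begin{theo}[kinetic energy at low density]\label{T:vac}
There are $\kappa_0,C>0$ such that, if $0<\kappa\le\kappa_0$ and
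\begin{equation}\label{Hk}
\int_I\big(\|G\|_2^2+D\big)\,dt\le\frac{\kappa^2}{\Lg},
\end{equation}
then
\[
\int_I\int_{\{\rho\le3/4\}}\rho|u|^2\le C\kappa\,\eps^2 .
\]
\end{theo}

Throughout this section \eqref{Hk} holds and $\kappa$ is as small as needed.
The \emph{good times} are the elements of
\[
I_g=\big\{t\in I:\ D(t)\le\kappa/\Lg,\ \ \|G(t)\|_2\le1,\ \ \|S(t)\|_2\le\eps/\kappa\big\},
\]
from which we discard a null set.
By \eqref{Hk}, \eqref{basic} and \eqref{z2},
\begin{equation}\label{good}
|I\setminus I_g|\le C\kappa,\qquad\text{and}\qquad\|m(t)\|_2\le C\eps/\kappa\quad\text{for }t\in I_g .
\end{equation}
Moreover, for any fixed $c>0$ and small $\kappa$,
\begin{equation}\label{super}
e^{-c\Lg/\kappa}\le 2^{2-c/\kappa}\eps^2\le\kappa\eps^2 .
\end{equation}

\subsection{The velocity outside an exceptional set}

Let $f=g(\rho)$. Thus $0\le f\le1$, and $f=1$ on $\{\rho\le\frac34\}$.
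Let $\Q_k$ be the family of dyadic squares of side $2^{-k}$ in $\T=[0,1)^2$, and let $Q_k(x)\in\Q_k$ be the one containing $x$.
A subscript $Q$ denotes the average over $Q$.
If $Q$ has parent $\hat Q$, we put
\[
d_Q=|f_Q-f_{\hat Q}| .
\]
The Poincar\'e inequality gives $d_Q\le C\min\{2^{-k}M(x),\|\nabla f\|_2\}$ for $x\in Q\in\Q_k$, where $M$ is the Hardy--Littlewood maximal function of $|\nabla f|$.
Summing two geometric series and using \eqref{chain}, we find for a.e.\ $t$
\begin{equation}\label{l4}
\sum_Qd_Q^4=\int\sum_{k\ge1}4^kd_{Q_k(x)}^4\,dx\le C\|\nabla f\|_2^2\int M^2\le C\|\nabla f\|_2^4\le C\min\{D,1\}.
\end{equation}
Set $c_0=1/20$ and define the exceptional set
\[
W=W(t)=\Big\{x:\ \sup_{k\ge0}f_{Q_k(x)}>c_0\Big\}.
\]

\begin{lem}\label{L:out}
At good times, $\|u\|_{L^4(\T\setminus W)}\le C$.
\end{lem}

\begin{proof}
At good times $\|\nabla f\|_2\le C\sqrt\kappa\le c_0$.
Let $Q$ be a dyadic square of side $r$ with $f_Q\le c_0$.
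Among the horizontal and vertical segments crossing $Q$ on which $\rho$ and $m$ are absolutely continuous, call \emph{clean} those on which $\rho>\frac34$ and $\int|G|\le r|G|_Q/c_0$.

If a segment contains a point where $\rho\le\frac34$, then $1\le\frac1r\int f+\int|\nabla f|$ along it.
The average of the right-hand side over parallel segments is at most $f_Q+\|\nabla f\|_2\le2c_0$.
By Chebyshev's inequality, the proportion of segments that are not clean is at most $3c_0$ in each direction.

Let $Q^*$ be the union of the clean horizontal segments.
Any two points of $Q^*$ are joined by three clean segments, along which $\nabla u=G/\sqrt\rho$. Hence
\[
|Q\setminus Q^*|\le3c_0|Q|,\qquad \operatorname*{osc}_{Q^*}u\le Cr|G|_Q .
\]

If $x\notin W$, this applies to every $Q_k(x)$.
Consecutive sets $Q_k(x)^*$ intersect, because $3c_0+12c_0<1$, and $|u|\le C\|\Lambda\|_2$ at some point of $Q_0(x)^*$.
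At points $x\notin W$ of approximate continuity of $u$ we therefore have
\[
|u(x)|\le C\|\Lambda\|_2+C\sum_{k\ge0}2^{-k}|G|_{Q_k(x)} .
\]
The function $x\mapsto|G|_{Q_k(x)}$ is bounded by $\|G\|_2$ in $L^2$ and by $2^k\|G\|_2$ in $L^\infty$.
It is thus bounded by $2^{k/2}\|G\|_2$ in $L^4$, and the lemma follows.
\end{proof}

\subsection{The choice of a scale}

By Lemma~\ref{L:trud}, $\int f\le Ce^{-c\Lg/\kappa}$ at good times.
Since $f_Q\le4^k\int f$ for $Q\in\Q_k$, we can choose $k_0=\lfloor c_1\Lg/\kappa\rfloor$, with a small constant $c_1>0$, so that
\begin{equation}\label{k0}
f_Q\le\frac{c_0}8\quad\text{for }t\in I_g,\ Q\in\Q_k,\ k\le k_0,\qquad\text{and}\qquad 2^{-k_0/4}\le\kappa\eps^2 .
\end{equation}
The last inequality comes from \eqref{super}.

A pair $(Q,\alpha)$ is \emph{admissible} if $Q\in\Q_k$ with $k>k_0$, and $\alpha=2^{-j}$ with an integer $1\le j\le1+k/200$.
For such a pair we write $r=2^{-k}$ and $R=\alpha^{-5}r$, and we let $B$ be the ball of radius $2R$ around the center of $Q$. Then
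\begin{equation}\label{sizes}
\alpha^{-1}\le2r^{-1/200},\qquad R\le32\,r^{39/40}\le\tfrac18 .
\end{equation}

\begin{lem}\label{L:sel}
Let $t\in I_g$. For a.e.\ $x$ with $\rho(t,x)\le\frac34$ there is an admissible pair $(Q,\alpha)$ such that $x\in Q$ and
\begin{equation}\label{sel}
d_Q\ge\alpha,\qquad \int_B|m|\le Cr\Big(\alpha^7\frac\eps\kappa+r^{3/10}\Big).
\end{equation}
\end{lem}

\begin{proof}
Define
\[
A_i=\max_{Q\in\Q_i}d_Q,\qquad \omega_k=\sup_{i\ge1}2^{-|i-k|/200}A_i .
\]
By \eqref{l4}, $\sum_k\omega_k^4\le C\sum_iA_i^4\le C\kappa$.

For a.e.\ $x$ under consideration, $f_{Q_i(x)}\to1$.
Let $k_1$ be the largest integer such that $f_{Q_i(x)}\le c_0/2$ for all $i\le k_1$.
All the numbers $d_Q$ are at most $C\sqrt\kappa\le c_0/8$, so $f_{Q_{k_1}(x)}\ge3c_0/8$.
By \eqref{k0}, $k_1>k_0$ and, for small $\kappa$,
\[
\sum_{k_0<k\le k_1}d_{Q_k(x)}\ge\frac{c_0}4>\sum_{k>k_0}\big(\omega_k^4+2^{-k/200}\big).
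\]
Hence there is $k\in(k_0,k_1]$ such that $Q=Q_k(x)$ satisfies $d_Q\ge\omega_k^4+2^{-k/200}$.
Choose $\alpha=2^{-j}$ with $\alpha\le d_Q<2\alpha$.
Then $(Q,\alpha)$ is admissible and $\omega_k^4\le2\alpha$.

We claim that $W$ fills only a small part of $B$.
Let $k'=k-5j$, so that $R=2^{-k'}$ and
\[
\omega_{k'}\le\alpha^{-1/40}\omega_k\le2\alpha^{9/40}.
\]
The ball $B$ is covered by the $5\times5$ block of squares $P\in\Q_{k'}$ centered at $Q_{k'}(x)$.
For $i\le k'$, the ancestor $P_i\in\Q_i$ of such a square lies in the $5\times5$ block centered at $Q_i(x)$.
By the Poincar\'e inequality,
\[
f_{P_i}\le f_{Q_i(x)}+C\|\nabla f\|_2\le3c_0/4 .
\]
Every $y\in P\cap W$ therefore satisfies $\sum_{i>k'}d_{Q_i(y)}>c_0/4$.
On the other hand, \eqref{l4} gives
\[
\int d_{Q_i(y)}^{200}\,dy\le C4^{-i}A_i^{196}\le C4^{-k'}\omega_{k'}^{196}\,2^{-(i-k')}\qquad(i>k').
\]
The Chebyshev and Minkowski inequalities in $L^{200}$ yield
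\[
|B\cap W|\le CR^2\omega_{k'}^{196}\le C\alpha^{-10}r^2\alpha^{44}\le C\alpha^{14}r^2 .
\]
Using \eqref{good}, Lemma~\ref{L:out} and \eqref{sizes}, we conclude that
\[
\int_B|m|\le\|m\|_2|B\cap W|^{1/2}+\|\rho\|_{12}\|u\|_{L^4(\T\setminus W)}|B|^{2/3}
\le Cr\alpha^7\frac\eps\kappa+Cr^{13/10}.\qedhere
\]
\end{proof}

\subsection{The local virial inequality}

\begin{lem}\label{L:vir}
For an admissible pair $(Q,\alpha)$ and a.e.\ $s<t$,
\[
\int_s^t\!\!\int_Q|\Lambda|^2\le Cr\int_B\big(|m(s)|+|m(t)|\big)+C\int_s^t\Big(\alpha^5\eps^2+R^{1/2}(1+\|G\|_2)\Big).
\]
\end{lem}

\begin{proof}
Place the origin at the center of $Q$.
Let $\vartheta\ge0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\phi(y)=\frac{r\,y}{\sqrt{r^2+|y|^2}}\ \vartheta\Big(\frac{|y|}R\Big).
\]
This field is supported in $\overline B$, with $|\phi|\le Cr$ and $|\nabla\phi|\le C$.
Its first factor is the gradient of the convex function $r\sqrt{r^2+|y|^2}$, whose Hessian is at least $\frac12\mathrm{Id}$ on $Q$.
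The term containing $\vartheta'$ is $O(r/R)=O(\alpha^5)$. Therefore
\[
\int\Lambda\otimes\Lambda:\nabla\phi\ge\frac12\int_Q|\Lambda|^2-C\alpha^5\eps^2 .
\]
We test the momentum equation with $\phi$ and integrate over $(s,t)$.
By \eqref{basic}, the pressure term is bounded by $C\|\rho^\gamma\|_2R\le CR^{1/2}$.
The viscous term is bounded by $C\|\sqrt\rho\|_4R^{1/2}\|G\|_2\le CR^{1/2}\|G\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vac}]
The times outside $I_g$ contribute at most $C\kappa\eps^2$, by \eqref{good}.
For an admissible pair, let $I(Q,\alpha)$ be the set of good times at which \eqref{sel} holds.
By Lemma~\ref{L:sel} it suffices to bound
\[
Y=\sum_{(Q,\alpha)}\int_{I(Q,\alpha)}\int_Q|\Lambda|^2 .
\]

Fix an admissible pair.
By \eqref{chain}, $f_Q$ and $f_{\hat Q}$ are absolutely continuous in time, with derivatives bounded by $C(r^{-1}\|S\|_2+r^{-2}\eps)$.
By \eqref{basic}, on an interval of length $\tau$ the quantity $d_Q$ varies by at most $C(r^{-1}\eps\sqrt\tau+r^{-2}\eps\tau)$.
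This is at most $\alpha/2$ for
\[
\tau=c_2\,\alpha^2r^2/\eps
\]
with a small constant $c_2>0$. Also $\tau\le\ell$, by \eqref{k0}.

Divide $I$ into equal intervals $J$ of length between $\tau/2$ and $\tau$.
Call $J$ \emph{active} for $(Q,\alpha)$ if $J\cap I(Q,\alpha)$ has positive measure.
In that case
\begin{equation}\label{active}
d_Q\ge\alpha/2\quad\text{at a.e.\ time in }J,\text{ good or not}.
\end{equation}
For an active $J$ we apply Lemma~\ref{L:vir} with $s,t\in J\cap I(Q,\alpha)$ tending to the essential infimum and supremum of this set.
The momentum bound in \eqref{sel} holds at both times, and $r^2\le C\eps\alpha^{-2}|J|$. Hence
\begin{align*}
\int_{J\cap I(Q,\alpha)}\int_Q|\Lambda|^2
&\le C\int_J\Big(\alpha^5\frac{\eps^2}\kappa+\alpha^{-2}r^{3/10}+R^{1/2}(1+\|G\|_2)\Big)\\
&\le C\alpha^5\int_J\Big(\frac{\eps^2}\kappa+2^{-k_0/4}(1+\|G\|_2)\Big).
\end{align*}
In the last step we used that $\alpha^{-7}r^{3/10}+\alpha^{-5}R^{1/2}\le Cr^{1/4}$, by \eqref{sizes}.

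Now fix $\alpha$ and a time $t$, and consider the squares $Q$, of all generations, for which $t$ lies in an interval active for $(Q,\alpha)$.
By \eqref{active} and \eqref{l4}, for a.e.\ $t$ there are at most $C\alpha^{-4}\min\{D(t),1\}$ of them.
Summing over $Q$ and $J$, and then over dyadic $\alpha$, we obtain
\[
Y\le C\sum_\alpha\alpha\,\Big(\frac{\eps^2}\kappa\int_ID+2^{-k_0/4}\int_I(1+\|G\|_2)\Big)\le C\kappa\eps^2,
\]
by \eqref{Hk} and \eqref{k0}.
\end{proof}

\section{Long-time convergence}\label{s:long}

We first show that the energy decays at almost the linearized rate on every interval where \eqref{Hk} holds.

\begin{lem}\label{L:step}
Let $0<\lambda<\lambda_*$.
There are $\ell\ge1$ and $\kappa>0$, depending only on $\lambda,\nu,\nu_a,\gamma,C_0$, such that every weak solution with $E(0)>0$ that satisfies \eqref{Hk} also satisfies $E(\ell)\le e^{-2\lambda\ell}E(0)$.
\end{lem}

\begin{proof}
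Let $C_*$ be the constant of Lemma~\ref{L:lin}, and fix $\ell\ge1$ with
\begin{equation}\label{ell}
(C_*+1)(1+\ell)^2e^{-2\lambda_*\ell}<e^{-2\lambda\ell}.
\end{equation}
Suppose that no $\kappa$ works.
Then there are solutions $(\rho_n,u_n)$ with the same $C_0$ that satisfy \eqref{Hk} with $\kappa_n\to0$, and for which
\begin{equation}\label{contra}
E_n(\ell)>e^{-2\lambda\ell}\eps_n^2 .
\end{equation}
We pass to subsequences without comment, and write $\Omega=I\times\T$.

By \eqref{z2} and Theorem~\ref{T:vac}, $\Lambda_n\to0$ in $L^2(\Omega)$.
By Lemma~\ref{L:trud} and \eqref{basic}, $\rho_n\to1$ in measure and $\Pi(\rho_n)\to0$ in $L^1(\Omega)$.
Thus $E_n(\ell)\le\ell^{-1}\int_IE_n\to0$, and \eqref{contra} gives $\eps_n\to0$.

\medskip\noindent\emph{Step 1: the linear limit.}
Set
\[
\theta_n=b(\rho_n),\qquad\sigma_n=\frac{\theta_n}{\eps_n},\qquad v_n=\frac{\chi(\rho_n)m_n}{\eps_n},\qquad \hat G_n=\frac{G_n}{\eps_n},\qquad\hat S_n=\hat G_n^s .
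\]
By \eqref{basic}, \eqref{elem} and \eqref{z2}, $\sigma_n$ is bounded in $L^\infty(I;L^2)$, while $v_n$, $\hat S_n$ and $\Sigma(\hat G_n)$ are bounded in $L^2(\Omega)$.
Let $\sigma$ and $v$ be weak limits of $\sigma_n$ and $v_n$.
Theorem~\ref{T:vac} and \eqref{z1} give
\begin{equation}\label{close}
\|m_n/\eps_n-v_n\|_{L^2(\Omega)}\le C\sqrt{\kappa_n},\qquad\|\nabla v_n-\hat G_n\|_{L^2(I;L^1)}\le C\kappa_n .
\end{equation}
Hence $\hat S_n\rightharpoonup(\nabla v)^s$ and $\Sigma(\hat G_n)\rightharpoonup\Sigma(\nabla v)$ in $L^2(\Omega)$.
By Korn's inequality, $v\in L^2(I;H^1)$.

By \eqref{basic} and \eqref{elem}, the functions
\[
\frac{\rho_n-1}{\eps_n}-\sigma_n,\qquad\frac{\rho_n^\gamma-1}{\eps_n}-\gamma\sigma_n,\qquad\frac{\Lambda_n\otimes\Lambda_n}{\eps_n},\qquad(\sqrt{\rho_n}-1)\Sigma(\hat G_n)
\]
are $O(\eps_n)$ in $L^2(I;L^1)$.
Dividing \eqref{weak} by $\eps_n$, we find that $\sigma$ and $v$ have zero mean and solve
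\begin{equation}\label{lin}
\p_t\sigma+\dive v=0,\qquad\p_tv+\gamma\nabla\sigma=\dive\Sigma(\nabla v).
\end{equation}

\medskip\noindent\emph{Step 2: the limit of the energy.}
For smooth $\varphi(x)$, the momentum equation bounds $\eps_n^{-1}\int m_n\cdot\varphi$ in $H^1(I)$.
By \eqref{close} and density, $\int v_n\cdot\varphi\to\int v\cdot\varphi$ strongly in $L^2(I)$ for every $\varphi\in L^2(\T)$.
Let $\mathcal P_k$ be the orthogonal projection onto the finite-dimensional space of fields that are affine on each square of $\Q_k$.
Then $\mathcal P_kv_n\to\mathcal P_kv$ in $L^2(\Omega)$.
Applying \eqref{korn} on each square, summing, and using \eqref{close}, we get
\[
\|v_n-\mathcal P_kv_n\|_{L^2(\Omega)}\le C\big(2^{-k}\|\hat S_n\|_{L^2(\Omega)}+\kappa_n\big).
\]
Therefore $v_n\to v$ and $m_n/\eps_n\to v$ strongly in $L^2(\Omega)$.
On $\{\rho_n>\frac34\}$ we have $\Lambda_n/\eps_n=v_n/\sqrt{\rho_n}$, so Theorem~\ref{T:vac} also gives $\Lambda_n/\eps_n\to v$ in $L^2(\Omega)$.
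In particular $v\in L^\infty(I;L^2)$.

We next claim that
\begin{equation}\label{quad}
\int_\Omega\Big(\big|\Pi(\rho_n)-\tfrac\gamma2\theta_n^2\big|+\big|(\rho_n^\gamma-1)\theta_n-\gamma\theta_n^2\big|\Big)=o(\eps_n^2).
\end{equation}
The integrand is at most $C\Pi(\rho_n)$ everywhere, and at most $Ca\Pi(\rho_n)$ where $|\rho_n-1|\le a$, for small $a$.
The times that are not good contribute $O(\kappa_n\eps_n^2)$.
At good times, Lemma~\ref{L:trud}, \eqref{basic} and \eqref{super} give, for fixed $a$,
\[
\int_{\{|\rho_n-1|>a\}}\Pi(\rho_n)\le C|\{|\rho_n-1|>a\}|^{1/2}=o(\eps_n^2).
\]
Letting $n\to\infty$ and then $a\to0$ proves \eqref{quad}.

By Helly's theorem, $E_n/\eps_n^2$ converges pointwise on $[0,\ell]$ to a non-increasing function $\E\le1$.
Let $\mu\ge0$ be the weak-$*$ limit of $\|\sigma_n-\sigma\|_2^2$ in $L^\infty(I)$.
We have shown that
\begin{equation}\label{split}
\E=\E_0+\frac\gamma2\mu\quad\text{a.e.\ in }I,\qquad\text{where }\ \E_0=\frac12\|v\|_2^2+\frac\gamma2\|\sigma\|_2^2 .
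\end{equation}
Fix $0\le\zeta\in\mathcal C_c^\infty(I)$ and put
\[
X=\liminf_{n\to\infty}\int_I\zeta\,\|\hat S_n-(\nabla v)^s\|_2^2 .
\]
We divide \eqref{EI} by $\eps_n^2$, test it with $\zeta$, pass to the limit, and subtract the energy identity of \eqref{lin}.
The antisymmetric part of the dissipation is weakly lower semicontinuous, so we obtain
\begin{equation}\label{defect}
\frac\gamma2\int_I\zeta'\mu\ge2\nu X .
\end{equation}

\medskip\noindent\emph{Step 3: damping of the oscillations.}
Let $P_n$ be the Fourier projection onto the frequencies $0<|\xi|\le\eps_n^{-2}$, and set
\[
\psi_n=\nabla\Delta^{-1}P_n\sigma_n,\qquad\psi=\nabla\Delta^{-1}\sigma .
\]
By \eqref{chain2} with $\Phi=b-b(0)$, $\p_t\psi_n$ is bounded in $L^2(\Omega)$.
Hence $\psi_n\rightharpoonup\psi$ in $H^1(\Omega)$.
The Cauchy--Schwarz inequality for the Fourier series and \eqref{chain} give
\[
\eps_n\|\nabla\psi_n\|_\infty\le C\sqrt{\Lg_n}\,\|\nabla\theta_n\|_2\le C\sqrt{\Lg_nD_n}.
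\]
By \eqref{Hk}, $\eps_n\nabla\psi_n\to0$ in $L^2(I;L^\infty)$.

We test the momentum equation with $\zeta\psi_n/\eps_n$. Since $\nabla\psi_n$ is symmetric,
\[
\int_\Omega\Big(\frac{m_n}{\eps_n}\cdot\p_t(\zeta\psi_n)+\zeta\frac{\Lambda_n\otimes\Lambda_n}{\eps_n}:\nabla\psi_n+\zeta\frac{\rho_n^\gamma-1}{\eps_n^2}P_n\theta_n\Big)
=2\nu\int_\Omega\zeta\sqrt{\rho_n}\,\hat S_n:\nabla\psi_n .
\]
The first term converges by Step 2, and the second tends to zero.
On the right, $\sqrt{\rho_n}$ may be replaced by $1$, because $\|\sqrt{\rho_n}-1\|_2\le C\eps_n$.
In the pressure term $P_n\theta_n$ may be replaced by $\theta_n$.
Indeed, the mean of $\theta_n$ is $O(\eps_n)$ and $\int(\rho_n^\gamma-1)=(\gamma-1)\int\Pi(\rho_n)=O(\eps_n^2)$, while the high frequencies of $\theta_n$ have $L^2$ norm at most $C\eps_n^2\sqrt{D_n}$ and $\|\rho_n^\gamma\|_2\le C$.
Using \eqref{quad}, we arrive at
\[
\int_\Omega v\cdot\p_t(\zeta\psi)+\gamma\int_I\zeta\big(\|\sigma\|_2^2+\mu\big)=2\nu\lim_{n\to\infty}\int_\Omega\zeta\,\hat S_n:\nabla\psi_n .
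\]
Subtracting the second equation of \eqref{lin} tested with $\zeta\psi$, we find
\[
\gamma\int_I\zeta\mu=2\nu\lim_{n\to\infty}\int_\Omega\zeta\big(\hat S_n-(\nabla v)^s\big):\nabla(\psi_n-\psi)\le2\nu X^{1/2}\Big(\int_I\zeta\mu\Big)^{1/2}.
\]
Here we used $\|\nabla(\psi_n-\psi)\|_2\le\|\sigma_n-\sigma\|_2+\|\sigma-P_n\sigma\|_2$.
Together with \eqref{defect}, this gives
\[
\mu'+\frac\gamma\nu\,\mu\le0\quad\text{in }\mathcal D'(I).
\]

Since $\E\le1$, it follows that $\frac\gamma2\mu(t)\le e^{-\gamma t/\nu}\le e^{-2\lambda_*t}$ for a.e.\ $t$.
Lemma~\ref{L:lin}, \eqref{split} and the monotonicity of $\E$ now yield
\[
\E(\ell)\le(C_*+1)(1+\ell)^2e^{-2\lambda_*\ell},
\]
which contradicts \eqref{ell} and \eqref{contra}.
\end{proof}

It remains to count the intervals on which \eqref{Hk} fails.
The count works because the threshold in \eqref{Hk} is only logarithmically small in the energy.

\begin{proof}[Proof of Theorem~\ref{T:main}]
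Fix $0<\lambda<\lambda_*$ and let $\ell,\kappa$ be given by Lemma~\ref{L:step}.
For each $n$ with $E(n\ell)>0$, set
\[
\Lg_n=\log\big(2+E(n\ell)^{-1/2}\big),\qquad\delta_n=\int_{n\ell}^{(n+1)\ell}\big(\|G\|_2^2+D\big)\,dt .
\]
There is nothing to estimate once $E$ vanishes.
The sequence $\Lg_n$ is non-decreasing, and $\sum\delta_n\le C_0$.

Let $N_n$ be the number of indices $i<n$ with $\delta_i\Lg_i>\kappa^2$. For any $n_0\ge0$,
\[
N_n\le n_0+\kappa^{-2}\Lg_n\sum_{i\ge n_0}\delta_i .
\]
At each of the other indices Lemma~\ref{L:step} applies to the solution shifted in time.
As $E$ is non-increasing, $E(n\ell)\le Ce^{-2\lambda\ell(n-N_n)}$, and so $\Lg_n\ge\lambda\ell(n-N_n)-C$.
Combining the two inequalities, we get
\[
\Big(1+\frac{\lambda\ell}{\kappa^2}\sum_{i\ge n_0}\delta_i\Big)\Lg_n\ge\lambda\ell(n-n_0)-C .
\]
The choice $n_0=0$, $\lambda=\lambda_*/2$ proves (ii).
Letting $n\to\infty$ and then $n_0\to\infty$ gives $\liminf\Lg_n/(n\ell)\ge\lambda$.
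Since $\lambda<\lambda_*$ is arbitrary and $E$ is monotone, this proves (i).
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{lem}{0}

\begin{lem}\label{L:lin}
Let $\sigma\in L^\infty(I;L^2)$ and $v\in L^\infty(I;L^2)\cap L^2(I;H^1)$ have zero mean and solve \eqref{lin}.
Then $\E_0=\frac12\|v\|_2^2+\frac\gamma2\|\sigma\|_2^2$ satisfies
\[
\frac{d\E_0}{dt}=-\int\Sigma(\nabla v):\nabla v,\qquad
\E_0(t)\le C_*(1+t)^2e^{-2\lambda_*t}\,\E_0(0+),
\]
where $C_*$ depends only on $\nu$ and $\gamma$.
\end{lem}

\begin{proof}
Both assertions can be checked on each Fourier mode and then summed.
Let $\xi\in\mathbb Z^2\setminus\{0\}$ and $k=2\pi|\xi|$.
The component of $\hat v(\xi)$ orthogonal to $\xi$ decays like $e^{-(\nu+\nu_a)k^2t}$.
The vector $(\sqrt\gamma\,\hat\sigma,\ i\xi\cdot\hat v/|\xi|)$ solves the linear system with matrix
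\[
A=\begin{pmatrix}0&-\sqrt\gamma\,k\\ \sqrt\gamma\,k&-2\nu k^2\end{pmatrix},
\qquad\text{whose eigenvalues are}\quad s_\pm=-\nu k^2\pm\sqrt{\nu^2k^4-\gamma k^2}.
\]
This gives the energy identity.

If the eigenvalues are not real, then $\operatorname{Re}s_\pm=-\nu k^2\le-4\pi^2\nu$.
If they are real, then $|s_-|\ge|s_+|=\gamma k^2/|s_-|\ge\gamma/(2\nu)$.
In both cases $\operatorname{Re}s_\pm\le-\lambda_*$.
Putting $A$ in triangular form by a unitary change of basis, we get
\[
|e^{tA}|\le e^{-\lambda_*t}\Big(1+|A|\min\Big\{t,\frac2{|s_+-s_-|}\Big\}\Big).
\]
The ratio $|A|/|s_+-s_-|$ is bounded for large $k$, and only finitely many modes remain. This proves the estimate.
\end{proof}

Note that $s_+\to-\gamma/(2\nu)$ as $k\to\infty$, and that $\operatorname{Re}s_\pm=-4\pi^2\nu$ for $k=2\pi$ when $4\pi^2\nu<\gamma/(2\nu)$.
Thus $\lambda_*$ cannot be replaced by a larger number in Lemma~\ref{L:lin}.

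\end{document}
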